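\documentclass{amsart}

\usepackage{amssymb,times}
\usepackage[text={6.5in,9in},centering]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\ddbar}{i\partial\bar\partial}

\DeclareMathOperator{\asn}{asn}
\DeclareMathOperator{\acn}{acn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ce}{ce}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}

\title[Nef divisors and affine stratifications]{Approximate fibres of nef
divisors and a numerical criterion for affine stratifications}
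\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $N$ be a nef divisor of numerical dimension $q$ on a complex
  projective manifold. We show that for every ample $H$, however small,
  $H-N$ is ample on a smooth complete intersection of codimension $q$.
  Hence if $D$ is effective and $D+N$ is ample, the complement of $D$ has
  affine stratification number and cohomological excess at most $q$. We
  also find a positivity obstruction to affine coverings. It yields smooth
  varieties with rational Chow ring $\Q[L]/(L^2)$ which need arbitrarily
  many affine open sets, although two suffice on an \'etale double cover.
\end{abstract}

\maketitle

\section{Introduction}

The questions treated here come from the following conjecture of
Looijenga.

\begin{conjecture}
  \label{conj:cover}
  For $g\geq 2$, the moduli space $M_g$ is a union of $g-1$ affine open
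  subsets.
\end{conjecture}

The cases $g\leq 5$ are due to Fontanari and Pascolutti \cite{FP}.
Several invariants of a variety $U$ have been studied in connection with
this conjecture. The \emph{affine covering number} $\acn(U)$ is the least
$q$ such that $U$ is a union of $q+1$ affine open sets. The \emph{affine
stratification number} $\asn(U)$ of Roth and Vakil \cite{RV} is the least
$q$ for which there is a chain of closed subsets
\begin{equation*}
  U=U_0\supset U_1\supset\dots\supset U_{q+1}=\emptyset
\end{equation*}
with every $U_j\setminus U_{j+1}$ affine. Looijenga's \emph{cohomological
excess} $\ce(U)$ is the least $q$ such that no constructible sheaf with
$d$-dimensional support has cohomology above degree $d+q$. Writing
$\cd(U)$ for the coherent cohomological dimension, we have
\begin{equation}
  \label{eq:chain}
  \max\{\cd(U),\ce(U)\}\leq\asn(U)\leq\acn(U)
\end{equation}
(see \cite[Section~4]{RV}). Lower bounds for moduli spaces of curves were
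obtained by Chaudhuri \cite{Ch} and by Fullarton and Putman \cite{FuP}.
Mondello \cite{Mon} used an exhaustion function to bound the Dolbeault
cohomological dimension from above.

For $g\geq 3$, Conjecture~\ref{conj:cover} amounts to the existence of an
affine morphism $M_g\to\P^{g-2}$. Such a morphism leaves a numerical
trace on a suitable compactification: a nef class of numerical dimension
at most $g-2$ which becomes ample after adding a boundary divisor (see
Section~\ref{subsec:strata}). We ask how much can be recovered, on an
arbitrary smooth variety, from this trace alone. All varieties are over
$\C$.

\begin{definition}
  Let $X$ be projective of dimension $n$, and let $H$ be ample. The
  \emph{numerical dimension} $\nu(N)$ of a nef $\R$-divisor $N$ is the
  largest $j$ with $N^j\cdot H^{n-j}>0$.
\end{definition}

A semiample divisor $N$ is trivial on subvarieties of codimension
$\nu(N)$, namely the general fibres of the associated morphism. A nef
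divisor need not have anything of the kind. On a simple abelian variety
with real multiplication by a field of degree $n$, for instance, there are
nef classes with $\nu=1$ which are positive on every curve. Our main
result says that approximate fibres always exist, and that they can be
taken to be complete intersections.

\begin{theorem}
  \label{thm:main}
  Let $X$ be a smooth projective variety of dimension $n$, and let
  $1\leq q<n$. Let $N$ be a nef $\R$-divisor with $\nu(N)\leq q$, and let
  $H$ be any ample $\R$-divisor. Then there is an ample divisor $A$ such
  that, for all large $k$, the class $H-N$ is ample on the intersection of
  $q$ general members of $|kA|$.
\end{theorem}

We deduce it from a criterion of Nakai--Moishezon type.

\begin{theorem}
  \label{thm:criterion}
  For each $n$ there is a constant $\varepsilon_n>0$ with the following
  property. Let $X$ and $q$ be as above, let $A$ be an ample divisor and
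  $H$ an ample $\R$-divisor. Suppose that
  \begin{equation}
    \label{eq:num}
    A^{q+1}\cdot H^{d-q-1}\cdot V\leq\varepsilon_n\,H^d\cdot V
  \end{equation}
  for every subvariety $V\subset X$ of dimension $d>q$. Then, for all
  large $k$, the class $H-A$ is ample on the intersection of $q$ general
  members of $|kA|$.
\end{theorem}

The answer to our question is a consequence of Theorem~\ref{thm:main}.

\begin{theorem}
  \label{thm:strata}
  Let $X$, $q$ and $N$ be as in Theorem~\ref{thm:main}, and let $D$ be an
  effective divisor such that $D+N$ is ample. Then $U=X\setminus D$ is the
  union of $q$ affine open subsets and one smooth closed affine subvariety
  of codimension $q$. In particular $\asn(U)$, $\ce(U)$ and $\cd(U)$ are
  at most $q$.
\end{theorem}

The example $U=\P^q\times\mathbb{A}^{n-q}$ shows that the number $q$
cannot be lowered. The last inequality in \eqref{eq:chain} is a different
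matter. Roth and Vakil \cite{RV} showed by a Chow group argument that it
can be strict. We show that the gap can be arbitrarily large even when the
Chow ring, the stratification number and a finite \'etale cover all predict
two open sets.

\begin{theorem}
  \label{thm:example}
  For every $m\geq 2$ there is a smooth quasi-projective variety $U$ with
  the following properties.
  \begin{enumerate}
  \item The rational Chow ring of $U$ is $\Q[L]/(L^2)$, with $L$ of
    degree one.
  \item An \'etale double cover of $U$ is a union of two affine open
    subsets, and $\asn(U)=1$.
  \item $U$ is not a union of $m$ affine open subsets.
  \end{enumerate}
\end{theorem}

The closest earlier results to Theorem~\ref{thm:main} go in the opposite
direction. A line bundle $L$ is \emph{$q$-ample} \cite{Tot} if for every
coherent sheaf $\mathcal F$ we have $H^i(\mathcal F\otimes L^m)=0$ for
$i>q$ and $m\gg0$. Demailly, Peternell and Schneider \cite{DPS} and
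K\"uronya \cite{Kur} proved that $L$ is $q$-ample if it is ample on a
general complete intersection of codimension $q$. The converse is false in
general, and K\"uronya asks when it holds. Theorem~\ref{thm:main} supplies
such complete intersections for the classes $H-N$ on every smooth $X$, and
its proof gives the full converse on abelian varieties
(Proposition~\ref{prop:abelian}). Explicit hypersurfaces whose nef cone
exceeds that of the ambient variety were studied by Ottem \cite{Ott}.

The proof combines two analytic tools. A theorem of Datar and Pingali
\cite{DP}, which builds on work of G.~Chen \cite{Chen}, turns
\eqref{eq:num} into a pointwise inequality between K\"ahler forms. The
complete intersections then come from Donaldson's method of uniformly
transverse sections \cite{Don}, which was extended by Auroux \cite{Aur}
and used by Mohsen \cite{Moh} to control the curvature of complete
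intersections. We need a transversality condition adapted to curves, with
constants depending only on the dimension, so we prove it directly.

\medskip
\noindent\emph{Remark.} We neither prove nor disprove
Conjecture~\ref{conj:cover}, and we do not verify the hypothesis of
Theorem~\ref{thm:strata} for moduli spaces of curves.
Theorem~\ref{thm:strata} shows that numerical information suffices for a
stratification. Theorem~\ref{thm:example} shows that no general argument
leads from there to a covering.

\section{Analytic Preliminaries}

Throughout, $X$ is a smooth projective variety of dimension $n$ and
$1\leq q<n$. We identify divisors with their classes in $H^{1,1}(X,\R)$.

\begin{definition}
  Let $\omega$ and $\eta$ be K\"ahler forms on $X$, and let
  $\Lambda\geq1$. We say that $\eta$ \textbf{$(q,\Lambda)$-dominates}
  $\omega$ if, at every point, at least $n-q$ of the eigenvalues of $\eta$
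  with respect to $\omega$ are $\geq\Lambda$.
\end{definition}

We use the following case of \cite[Theorem~1.1]{DP}.

\begin{theorem}[Datar--Pingali]
  \label{thm:DP}
  Let $\omega$ be a K\"ahler form and $H$ a K\"ahler class on $X$. Let
  $1\leq l\leq n-1$, and let $c,f$ be positive constants with
  $H^n=c\,[\omega]^{n-l}H^l+f\,[\omega]^n$. Suppose that
  \begin{equation*}
    \left(\binom{n}{p}H^{n-p}-c\binom{l}{p}[\omega]^{n-l}H^{l-p}\right)
    \cdot V>0
  \end{equation*}
  for every subvariety $V$ of codimension $p$, where the second term is
  omitted if $p>l$. Then there is a K\"ahler form $\eta\in H$ with
  $\eta^n=c\,\omega^{n-l}\wedge\eta^l+f\,\omega^n$.
\end{theorem}

\begin{proposition}
  \label{prop:forms}
  Let $\Lambda\geq1$. Let $A$ and $H$ be ample classes which satisfy
  \eqref{eq:num} with $\varepsilon_n=2^{-n-1}\Lambda^{-n}$. Then every
  K\"ahler form $\omega\in A$ is $(q,\Lambda)$-dominated by some K\"ahler
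  form $\eta\in H$.
\end{proposition}

\begin{proof}
  Put $c=2^n\Lambda^{q+1}$ and $l=n-q-1$. By hypothesis
  \begin{equation*}
    c\,A^{q+1}\cdot H^{d-q-1}\cdot V\leq\tfrac12\,H^d\cdot V
  \end{equation*}
  whenever $d=\dim V>q$. We claim that some K\"ahler form $\eta\in H$
  satisfies
  \begin{equation}
    \label{eq:pointwise}
    \eta^n\geq c\,\omega^{q+1}\wedge\eta^{n-q-1}.
  \end{equation}
  If $l=0$, Yau's theorem \cite{Yau} gives $\eta$ with
  $\eta^n=(H^n/A^n)\,\omega^n$, and this suffices. If $l\geq1$, the
  constant $f=(H^n-cA^{q+1}H^l)/A^n$ is positive. Since
  $\binom lp\leq\binom np$, Theorem~\ref{thm:DP} applies and gives
  \eqref{eq:pointwise}.

  Let $\mu_1\geq\dots\geq\mu_n>0$ be the eigenvalues of $\omega$ with
  respect to $\eta$ at a point. By \eqref{eq:pointwise}, their elementary
  symmetric function of degree $q+1$ is at most
  $\binom{n}{q+1}/c\leq\Lambda^{-q-1}$. It is also at least
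  $\mu_{q+1}^{q+1}$. Hence $\mu_j\leq1/\Lambda$ for all $j>q$.
\end{proof}

\section{Complete intersections}

The geometric input is the following lemma, whose proof occupies
Section~\ref{sec:transversality}.

\begin{lemma}
  \label{lem:sections}
  There is a constant $\Lambda_n\geq1$, depending only on $n$, with the
  following property. Let $A$ be a line bundle on $X$, let
  $\omega\in c_1(A)$ be a K\"ahler form, and let $\eta$ be a K\"ahler form
  which $(q,\Lambda_n)$-dominates $\omega$. Then for all large $k$ there
  is $s\in H^0(X,A^k)^{\oplus q}$ such that
  \begin{equation*}
    \int_T\eta\geq2\int_T\omega
  \end{equation*}
  for every irreducible curve $T$ contained in the zero set of $s$.
\end{lemma}

\subsection{Ampleness}

\begin{proposition}
  \label{prop:ample}
  In the situation of Lemma~\ref{lem:sections}, suppose that the class of
  $\eta$ is that of an $\R$-divisor $H$. Then, for all large $k$, the class
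  $H-A$ is ample on the intersection of $q$ general members of $|kA|$.
\end{proposition}

\begin{proof}
  On the zero scheme $Z_s$ of the section $s$ in the lemma, $H-2A$ is nef.
  Therefore $H-A$ is ample on $Z_s$, and it is a convex combination of
  rational classes on $X$ which are ample on $Z_s$. As $t$ varies in
  $H^0(X,A^k)^{\oplus q}$, the schemes $Z_t$ are the fibres of a proper
  morphism. Ampleness on the fibres of a proper morphism is a Zariski open
  condition, whether or not the morphism is flat
  \cite[Theorem~1.2.17]{Laz}. So $H-A$ is ample on $Z_t$ for general $t$.
\end{proof}

Theorem~\ref{thm:criterion} follows from Propositions~\ref{prop:forms}
and~\ref{prop:ample}, with $\varepsilon_n=2^{-n-1}\Lambda_n^{-n}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $V$ be a subvariety of dimension $d>q$. It is a component of a
  proper intersection of $n-d$ ample divisors. We have
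  $N^{q+1}\cdot H^{n-q-1}=0$, and products of nef classes are nonnegative
  on effective cycles. It follows that
  \begin{equation*}
    N^{q+1}\cdot H^{d-q-1}\cdot V=0 .
  \end{equation*}
  Fix $b>0$ with $bH-N$ nef. Given $t>0$, choose a rational class $A_0$ so
  close to $N+\frac t2H$ that $A_0-N$ and $N+tH-A_0$ are both ample. Then
  \begin{equation*}
    A_0^{q+1}\cdot H^{d-q-1}\cdot V
    \leq\sum_{j=0}^{q}\binom{q+1}{j}t^{q+1-j}\,N^j\cdot H^{d-j}\cdot V
    \leq\left((b+t)^{q+1}-b^{q+1}\right)H^d\cdot V .
  \end{equation*}
  The last coefficient is independent of $V$, and is at most
  $\varepsilon_n$ when $t$ is small. Choose a positive integer $a$ such
  that $A=aA_0$ is integral. Theorem~\ref{thm:criterion}, applied to $A$
  and $aH$, shows that $H-A_0$ is ample on the intersection of $q$ general
  members of $|kA|$. So is $H-N=(H-A_0)+(A_0-N)$.
\end{proof}

On an abelian variety the K\"ahler forms can be written down directly.

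\begin{proposition}
  \label{prop:abelian}
  A line bundle $L$ on an abelian variety $X$ is $q$-ample if and only if
  it is ample on the intersection of $q$ general members of some very ample
  linear system.
\end{proposition}

\begin{proof}
  The ``if'' part is \cite[Theorem~1.1]{Kur}. Suppose that $L$ is
  $q$-ample, and fix an ample $H_0$. Consider the eigenvalues $\lambda$ of
  the Hermitian form of $L$ with respect to that of $H_0$, and let $i$ be
  the number of them which are $\leq0$. For large $m$ the bundle $mL-H_0$
  is nondegenerate of index $i$, so it has nonzero $H^i$
  \cite[Section~16]{Mum}. Hence $i\leq q$.

  The polarization $H_0$ identifies rational divisor classes with the
  Rosati-symmetric elements of $\End(X)\otimes\Q$. Let $\alpha$ correspond
  to $L$. Choose $P\in\Q[t]$ such that $0<P(\lambda)<\lambda/\Lambda_n$
  for the positive eigenvalues $\lambda$, and $P(\lambda)>|\lambda|$ for
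  the others. Let $A$ be the class corresponding to $P(\alpha)$, and put
  $H=L+A$. Both are ample, and the translation invariant form in $H$
  $(q,\Lambda_n)$-dominates the one in $A$. Now clear denominators and
  apply Proposition~\ref{prop:ample}.
\end{proof}

\subsection{Strata}
\label{subsec:strata}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
  Apply Theorem~\ref{thm:main} with $H=D+N$. We obtain general very ample
  divisors $Z_1,\dots,Z_q$ such that $D$ is ample on
  $Z=Z_1\cap\dots\cap Z_q$. By Bertini's theorem $Z$ is smooth and
  irreducible of codimension $q$, and it is not contained in $D$. Thus
  $Z\cap U$ is affine. Each $U\setminus Z_j$ is the complement of a Cartier
  divisor in the affine variety $X\setminus Z_j$, and so is affine. These
  $q$ open sets cover $U\setminus Z$.

  The chain $U_j=U\cap Z_1\cap\dots\cap Z_j$, for $0\leq j\leq q$, shows
  that $\asn(U)\leq q$. The other two bounds follow from \eqref{eq:chain}.
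\end{proof}

Let us explain why the hypothesis is the numerical trace of an affine
morphism $\pi\colon U\to\P^q$ from a smooth variety. Embed $U$ as a closed
subvariety of a vector bundle over $\P^q$, take its closure in the
projective completion, and resolve singularities by blowing up centres in
the boundary. A large multiple of the divisor at infinity, minus a suitable
exceptional divisor, is a $\pi$-ample effective divisor $D$ with complement
$U$. So $D+N$ is ample for $N=\pi^*\OO(a)$ and $a\gg0$.

\subsection{Coverings}

The obstruction behind Theorem~\ref{thm:example} is a simple form of the
intersection algorithm of St\"uckrad and Vogel \cite{SV}.

\begin{proposition}
  \label{prop:effective}
  Let $L$ be an ample line bundle on a projective variety $S$ of dimension
  at least $m$. Let $s_1,\dots,s_m$ be sections of positive powers of $L$
  whose common zeros lie in a closed subset $Y$. Then $L^m\cap[S]$ is
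  represented by an effective $\Q$-cycle supported on $Y$.
\end{proposition}

\begin{proof}
  We show by induction that $L^j\cap[S]$ is represented by an effective
  cycle on $\{s_1=\dots=s_j=0\}$. Given such a cycle, consider one of its
  components. If $s_{j+1}$ is not identically zero on it, intersect it with
  the divisor of $s_{j+1}$. Otherwise intersect it with a general member of
  a very ample multiple of $L$. In both cases $s_{j+1}$ vanishes on the
  result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
  Let $W=\P^{m+2}\times\P^{m+2}$, with coordinates $u,v,y_0,\dots,y_m$ on
  the first factor and primed coordinates on the second. Let $h,h'$ be the
  two hyperplane classes, and let $\sigma$ exchange the factors. Put
  $t_0=v$, and $t_i=u$ for $i>0$. For $e\in\{m+1,m+2\}$ define
  \begin{equation*}
    f_e=\sum_{i=0}^m\frac{u^{ie}v^{(m-i)e}}{t_i}\,(t_iy_i'-t_i'y_i),
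    \qquad\text{and set}\qquad f=f_{m+1}f_{m+2}.
  \end{equation*}
  The form $f_e$ has bidegree $(me,1)$ and vanishes on the diagonal. It is
  irreducible, because it is linear in the primed variables and the
  coefficients of $y_0'$ and $y_m'$ are coprime. Comparing bidegrees, we
  see that $f$ and $\sigma f$ have no common factor. Hence
  $B=\{f=\sigma f=0\}$ has codimension two. It contains the diagonal, so
  $\sigma$ acts freely on $U'=W\setminus B$. Let $U=U'/\sigma$.

  (1) Since $B$ has codimension two, $h$ and $h'$ form a basis of
  $\Pic(U')$. The four classes $(me\,h+h')(h+me'h')$, with
  $e,e'\in\{m+1,m+2\}$, are supported on $B$, and they span the quadratic
  polynomials in $h,h'$. So the rational Chow ring of $U'$ is
  $\Q[h,h']/(h,h')^2$. That of $U$ is the invariant subring, which is
  generated by $L=h+h'$.

  (2) The affine open sets $\{f\neq0\}$ and $\{\sigma f\neq0\}$ cover
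  $U'$. The invariant open set $\{f\cdot\sigma f\neq0\}$ is affine. Its
  complement in $U'$ is the disjoint union of the affine variety
  $\{f=0,\ \sigma f\neq0\}$ and its image under $\sigma$. Passing to
  quotients gives $\asn(U)\leq1$. Equality holds because all regular
  functions on $U'$ are constant.

  (3) Suppose that $m$ nonempty affine open sets cover $U$. Their
  complements are divisors, and the closures of the preimages of these in
  $W$ are $\sigma$-invariant. We thus get $m$ sections of positive powers
  of $L$ on $W$ whose common zeros lie in $B$. Restrict them to
  \begin{equation*}
    S=\{y_0=\dots=y_m=0\}\times\{u'=v'=0\}\cong\P^1\times\P^m .
  \end{equation*}
  We have $B\cap S\subset Y_{m+1}\cup Y_{m+2}$, where $Y_e\subset S$ is
  the hypersurface $\sum_i u^{ie}v^{(m-i)e}y_i'=0$.

  On $\P^1$ the kernel of the evaluation map $\OO^{m+1}\to\OO(m)$ is
  $\OO(-1)^m$. Pull this back by $(u:v)\mapsto(u^e:v^e)$. We find that on
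  $Y_e$ the tautological line bundle $\OO(-h')$ is a subbundle of
  $\OO(-eh)^m$, so that $h'-eh$ is nef on $Y_e$. Therefore $h'-(m+1)h$ is
  nef on $Y_{m+1}\cup Y_{m+2}$. By Proposition~\ref{prop:effective} it has
  nonnegative degree on $L^m\cap[S]$. But
  \begin{equation*}
    \bigl(h'-(m+1)h\bigr)\cdot(h+h')^m\cdot S=m-(m+1)=-1 . \qedhere
  \end{equation*}
\end{proof}

The same obstruction applies to $M_g$ for $g\geq3$. The Hodge class
$\lambda$ generates $\Pic(M_g)\otimes\Q$, and it is ample on the normalized
Satake compactification, whose boundary has codimension two. So
Conjecture~\ref{conj:cover} requires $\lambda^{g-1}$ to be an
\emph{effective} cycle on that boundary. This goes beyond its vanishing on
$M_g$, which was proved by Looijenga \cite{Loo}. We do not know whether it
holds for all $g$.

\section{Transversality Computations}
\label{sec:transversality}

It remains to prove Lemma~\ref{lem:sections}. Suppose that $\eta$
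$(q,\Lambda)$-dominates $\omega$; the value of $\Lambda$ will be fixed at
the end. Multiplying both forms by $2\pi$, we may assume that $A$ has a
Hermitian metric with $\omega=-\ddbar\log|\mathbf e|^2$ for every local
holomorphic frame $\mathbf e$.

The letter $C$ denotes positive constants which \emph{depend only on $n$}
and may change from line to line. The integer $k$ is taken to be large in
terms of all the data.

\subsection{Peak Sections.}

Write $z=(z',z'')\in\C^q\times\C^{n-q}$, and put $\omega_0=\ddbar|z|^2$ and
$\omega_0''=\ddbar|z''|^2$. There is $r>0$ such that every $x\in X$ is the
centre of a chart $\{|z|<r\}$, carrying a frame $\mathbf e$ of $A$ with
$|\mathbf e|^2=e^{-\phi}$, on which
\begin{equation}
  \label{eq:chart}
  \tfrac12\omega_0\leq\omega\leq2\omega_0,\qquad
  \eta\geq\tfrac{\Lambda}{2}\,\omega_0'',\qquad
  \tfrac12|z|^2\leq\phi\leq2|z|^2,\qquad
  |\partial\phi|\leq2|z| .
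\end{equation}
To get these, start from a finite atlas. Make an affine change of
coordinates which diagonalizes $\omega$ and $\eta$ at $x$, with the large
eigenvalues last. Then multiply the frame by the exponential of a quadratic
polynomial, so that $\phi=|z|^2+O(|z|^3)$. All errors are uniform in $x$ by
compactness. The charts need not depend continuously on $x$.

We use the rescaled coordinates $w=\sqrt k\,z$. Distances $d(x,y)$, balls
$B(x,t)$ and derivatives are measured in the metric of $k\omega$,
normalized to be Euclidean in $w$ at the centre of each chart. By
\eqref{eq:chart}, lengths in a chart are within a factor $\sqrt2$ of
Euclidean lengths in $w$. In particular, for $t\leq r\sqrt k/2$,
\begin{equation}
  \label{eq:packing}
  \text{a $\theta$-separated subset of $B(x,t)$ has at most
    $C(1+t/\theta)^{2n}$ points.}
\end{equation}

Let $\beta(z)$ be a cut-off function which equals $1$ for $|z|\leq r/8$ and
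$0$ for $|z|\geq r/4$. For each multi-index $\alpha$ with $|\alpha|\leq2n$,
define a smooth section of $A^k$ on $X$ by
\begin{equation*}
  \tau_{x,\alpha}=\beta(z)\,w^\alpha\,\mathbf e^k .
\end{equation*}
We have $|\mathbf e^k|\leq e^{-|w|^2/4}$ and
$|\nabla\mathbf e^k|\leq C|w|\,|\mathbf e^k|$. Hence, for large $k$,
\begin{equation}
  \label{eq:decay}
  |\tau_{x,\alpha}(y)|+|\nabla\tau_{x,\alpha}(y)|\leq C\,e^{-d(x,y)},
\end{equation}
and $\tau_{x,\alpha}$ is supported in $B(x,r\sqrt k/2)$.

The form $\bar\partial\tau_{x,\alpha}$ vanishes for $|z|\leq r/8$, so it is
exponentially small in $k$. By H\"ormander's $L^2$ estimate and the
interior estimate for $\bar\partial$ on balls of radius one, there are
holomorphic sections $s_{x,\alpha}$ of $A^k$ with
\begin{equation}
  \label{eq:holomorphic}
  \sup_X|s_{x,\alpha}-\tau_{x,\alpha}|\leq e^{-\gamma k}.
\end{equation}
Here $\gamma>0$ depends on the data, but not on $x$ or $k$. This is the
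usual construction of peak sections; see Tian \cite{Tian}.

\subsection{Truncation.}

Let $\Net\subset X$ be a maximal $1$-separated set. It has $O(k^n)$ points.
For $x\in\Net$ and $|\alpha|\leq2n$, let $a_{x,\alpha}$ be independent
random vectors, each uniformly distributed in the unit polydisc of $\C^q$.
Put
\begin{equation*}
  \tau=\sum_{x\in\Net}\sum_\alpha a_{x,\alpha}\,\tau_{x,\alpha},
  \qquad
  s=\sum_{x\in\Net}\sum_\alpha a_{x,\alpha}\,s_{x,\alpha}.
\end{equation*}
By \eqref{eq:holomorphic}, $\sup|s-\tau|\to0$ as $k\to\infty$, uniformly in
the coefficients.

For $x\in\Net$ and $R\geq1$, let $\tau^x$ be the sum of those terms of
$\tau$ which are centred at distance at most $R$ from $x$. By
\eqref{eq:packing} and \eqref{eq:decay}, for every choice of coefficients,
\begin{equation}
  \label{eq:lipschitz}
  |\nabla\tau|\leq C\qquad\text{and}\qquad|\nabla\tau^x|\leq C .
\end{equation}
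From now on let $m=2n+1$. The same estimates give
$|\tau-\tau^x|\leq Ce^{-R/2}$ on the region $|w|\leq m+3$ of the chart at
$x$. So, given a small $\delta>0$, we can take $R=2\log(C/\delta)$ and
obtain
\begin{equation}
  \label{eq:tail}
  |\tau-\tau^x|\leq\delta\qquad\text{for $|w|\leq m+3$.}
\end{equation}

\subsection{A digression into Probability.}

In the chart at $x$, for $b\in\C^n$ and $1\leq j\leq m$, consider the
sphere
\begin{equation*}
  \Sigma_j(b)=\{w\mid |w'-b'|=j,\ w''=b''\}.
\end{equation*}
It has real dimension $2q-1$, so it is one real condition for a
$\C^q$-valued function to have a zero on it. The point $b$ has only $2n<m$
real parameters. We therefore expect that for every $b$, one of the $m$
spheres is free of zeros. The next lemma makes this uniform in $k$.

\begin{lemma}
  \label{lem:spheres}
  There is $\rho\in(0,1]$, depending only on $n$, such that for all large
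  $k$ the coefficients can be chosen with the following property. For
  every $x\in\Net$ and every $|b|\leq2$ there is $j\in\{1,\dots,m\}$ such
  that $s$ has no zero on
  \begin{equation*}
    \{w\mid |w'-b'|=j,\ |w''-b''|\leq\rho\}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $E_x$ be the event that there exist $b$ with $|b|\leq2$ and points
  $p_j\in\Sigma_j(b)$ such that $|\tau^x(p_j)|\leq4\delta$ for all
  $j=1,\dots,m$. We claim that $E_x$ has probability at most $C\delta$.

  The tuples $(b,p_1,\dots,p_m)$ are parametrized by the product of a ball
  of dimension $2n$ and $m$ spheres of dimension $2q-1$. Choose a
  $\delta$-dense set of at most $C\delta^{-2n-m(2q-1)}$ such tuples. If
  $E_x$ occurs, then by \eqref{eq:lipschitz} one of the chosen tuples
  satisfies
  \begin{equation}
    \label{eq:small}
    |\tau^x(p_j)|\leq C\delta\qquad\text{for $j=1,\dots,m$.}
  \end{equation}

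  Fix a tuple, and fix all coefficients except those centred at $x$. Then
  \begin{equation*}
    \tau^x(p_j)=\bigl(P(p_j)+c_j\bigr)\,\mathbf e^k(p_j),
    \qquad P(w)=\sum_\alpha a_{x,\alpha}w^\alpha ,
  \end{equation*}
  where the vectors $c_j\in\C^q$ are fixed and
  $|\mathbf e^k(p_j)|\geq e^{-(m+2)^2}$. The points $p_j$ are at mutual
  distance at least $1$. Hence the interpolating polynomials
  \begin{equation*}
    \prod_{l\neq j}\frac{\langle w-p_l,\,p_j-p_l\rangle}{|p_j-p_l|^2},
  \end{equation*}
  which have degree $2n$, have coefficients bounded by $C$. Thus the linear
  map $P\mapsto(P(p_j))_j\in\C^{qm}$ has a right inverse of norm at most
  $C$, and the random vector $(P(p_j))_j$ has density at most $C$. It
  follows that \eqref{eq:small} has probability at most $C\delta^{2qm}$.
  Summing over the chosen tuples, we bound the probability of $E_x$ by
  $C\delta^{m-2n}=C\delta$, as claimed.

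  We now use the Lov\'asz local lemma \cite{EL}, in the form of
  \cite[Corollary~5.1.2]{AS}. Suppose that each of finitely many events has
  probability at most $p$, and is jointly independent of all but at most
  $\Delta$ of the others. If $ep(\Delta+1)\leq1$, then with positive
  probability none of the events occurs.

  The event $E_x$ involves only the coefficients centred within distance
  $R$ of $x$. So it is jointly independent of the $E_{y}$ with
  $d(x,y)>2R$. By \eqref{eq:packing} we may take $\Delta=C(1+R)^{2n}$ once
  $k$ is large. As $R=2\log(C/\delta)$, the product $\delta(1+R)^{2n}$
  tends to $0$ with $\delta$. We can therefore fix $\delta$, depending only
  on $n$, so that for every large $k$ there are coefficients for which no
  $E_x$ occurs.

  Take such coefficients. For every $x$ and $b$ there is $j$ with
  $|\tau^x|>4\delta$ on $\Sigma_j(b)$. By \eqref{eq:tail} we have
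  $|\tau|>3\delta$ there. By \eqref{eq:lipschitz} we have $|\tau|>2\delta$
  on the set in the statement, where $\rho=\delta/C$. Finally
  $|s-\tau|\leq\delta$ for large $k$, so $s$ has no zero on that set.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sections}.}

Let $s$ be as in Lemma~\ref{lem:spheres}, and let $T$ be an irreducible
curve in its zero set. Locally, $T$ projects properly to the
$w''$-directions, in which $\eta$ is large. We convert this into a bound on
area by integrating by parts, as in the Chern--Levine--Nirenberg
inequality.

Let $y\in X$. Choose $x\in\Net$ with $d(x,y)\leq1$, and work in the chart
at $x$. The point $b=w(y)$ satisfies $|b|\leq2$. Take the corresponding
$j$ from Lemma~\ref{lem:spheres}, and put
\begin{equation*}
  Q=\{w\mid |w'-b'|<j,\ |w''-b''|<\rho\}\subset B(y,2m+2).
\end{equation*}
Let $\chi\geq0$ be a smooth function of $w''$ alone, with compact support
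in $|w''-b''|<\rho$ and equal to $1$ on $|w''-b''|\leq\rho/2$. Since $\rho$
depends only on $n$, we can arrange that $\ddbar\chi\leq C\,k\omega_0''$.
The ball $B(y,\rho/4)$ lies in $Q$, and $\chi=1$ on it.

By Lemma~\ref{lem:spheres}, the curve $T$ misses the part $|w'-b'|=j$ of
the boundary of $Q$. So $\chi$ has compact support on $T\cap Q$. Stokes'
theorem on the normalization of $T\cap Q$, together with \eqref{eq:chart},
gives
\begin{align*}
  \int_{T\cap B(y,\rho/4)}k\omega
  &\leq2\int_{T\cap Q}\chi\;\ddbar|w|^2
  =2\int_{T\cap Q}|w|^2\;\ddbar\chi\\
  &\leq C\int_{T\cap Q}k\omega_0''
  \leq\frac{C}{\Lambda}\int_{T\cap B(y,2m+2)}k\eta .
\end{align*}
Let $y$ run over a maximal $\rho/4$-separated subset of $X$. The balls
$B(y,\rho/4)$ cover $X$, and by \eqref{eq:packing} no point lies in more
than $C$ of the balls $B(y,2m+2)$. Summing over $y$, we obtain
\begin{equation*}
  \int_T\omega\leq\frac{C}{\Lambda}\int_T\eta .
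\end{equation*}
This last constant $C$ depends only on $n$. Lemma~\ref{lem:sections}
therefore holds with $\Lambda_n=\max\{1,2C\}$. \qed

\begin{thebibliography}{DPS}

\bibitem[AS]{AS} N.~Alon and J.~Spencer, \emph{The probabilistic method},
  3rd ed., Wiley, 2008.

\bibitem[Au]{Aur} D.~Auroux, \emph{Asymptotically holomorphic families of
  symplectic submanifolds}, Geom. Funct. Anal. \textbf{7} (1997), 971--995.

\bibitem[Cha]{Ch} C.~Chaudhuri, \emph{The cohomological excess of certain
  moduli spaces of curves of genus $g$}, arXiv:1302.5405.

\bibitem[Che]{Chen} G.~Chen, \emph{The J-equation and the supercritical
  deformed Hermitian--Yang--Mills equation}, Invent. Math. \textbf{225}
  (2021), 529--602.

\bibitem[DP]{DP} V.~Datar and V.~P.~Pingali, \emph{A numerical criterion
  for generalised Monge--Amp\`ere equations on projective manifolds}, Geom.
  Funct. Anal. \textbf{31} (2021), 767--814; arXiv:2006.01530.

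\bibitem[DPS]{DPS} J.-P.~Demailly, T.~Peternell and M.~Schneider,
  \emph{Holomorphic line bundles with partially vanishing cohomology},
  Israel Math. Conf. Proc. \textbf{9} (1996), 165--198.

\bibitem[Do]{Don} S.~K.~Donaldson, \emph{Symplectic submanifolds and
  almost-complex geometry}, J. Differential Geom. \textbf{44} (1996),
  666--705.

\bibitem[EL]{EL} P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results
  on $3$-chromatic hypergraphs and some related questions}, Infinite and
  finite sets, Vol.~II, North-Holland, 1975, 609--627.

\bibitem[FoP]{FP} C.~Fontanari and S.~Pascolutti, \emph{An affine open
  covering of $\mathcal M_g$ for $g\leq5$}, Geom. Dedicata \textbf{158}
  (2012), 61--68.

\bibitem[FuP]{FuP} N.~Fullarton and A.~Putman, \emph{The high-dimensional
  cohomology of the moduli space of curves with level structures},
  arXiv:1610.03768.

\bibitem[K]{Kur} A.~K\"uronya, \emph{Positivity on subvarieties and
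  vanishing of higher cohomology}, Ann. Inst. Fourier \textbf{63} (2013),
  1717--1737; arXiv:1012.1102.

\bibitem[La]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I},
  Springer, 2004.

\bibitem[Lo]{Loo} E.~Looijenga, \emph{On the tautological ring of
  $\mathcal M_g$}, Invent. Math. \textbf{121} (1995), 411--419.

\bibitem[Moh]{Moh} J.-P.~Mohsen, \emph{Construction of negatively curved
  complete intersections}, arXiv:1805.10411.

\bibitem[Mon]{Mon} G.~Mondello, \emph{On the cohomological dimension of the
  moduli space of Riemann surfaces}, arXiv:1405.2608.

\bibitem[Mu]{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University
  Press, 1970.

\bibitem[O]{Ott} J.~C.~Ottem, \emph{Birational geometry of hypersurfaces in
  products of projective spaces}, Math. Z. \textbf{280} (2015), 135--148.

\bibitem[RV]{RV} M.~Roth and R.~Vakil, \emph{The affine stratification
  number and the moduli space of curves}, arXiv:math/0406384.

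\bibitem[SV]{SV} J.~St\"uckrad and W.~Vogel, \emph{An algebraic approach to
  the intersection theory}, Queen's Papers in Pure and Appl. Math.
  \textbf{61} (1982), 1--32.

\bibitem[Ti]{Tian} G.~Tian, \emph{On a set of polarized K\"ahler metrics on
  algebraic manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem[To]{Tot} B.~Totaro, \emph{Line bundles with partially vanishing
  cohomology}, J. Eur. Math. Soc. \textbf{15} (2013), 731--754.

\bibitem[Y]{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact
  K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm.
  Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
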